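\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mfgl}{\mathfrak{gl}}
\newcommand{\mfso}{\mathfrak{so}}
\newcommand{\mfsp}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcG}{\mathcal{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
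\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Automatic normality for first BGG operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C15, 53C18, 58A30, 58J70}
\keywords{BGG operators, normal solutions, parabolic geometry, $(2,3,5)$ and $(3,6)$ distributions}

\begin{abstract}
Sagerschnig and Willse proved that on a $(2,3,5)$ distribution all solutions of the first BGG operator of the $7$-dimensional representation are normal. We consider the same question for all irreducible representations and all maximal parabolic subgroups of the split simple groups of rank at least $3$ or of type $G_2$. We determine exactly when the normal tractor connection is always the prolongation connection. In every other case, apart from two sequences of representations that we leave undecided, we construct a geometry with a non-normal solution.

It follows that (1) for $(2,3,5)$ distributions no other nontrivial irreducible representation has only normal solutions, and (2) for $(3,6)$ distributions the solutions for the spin representation are exactly the almost Einstein scales of Bryant's conformal structure. We also show that for a Borel subgroup all solutions can be normal although the two connections differ.
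\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A parabolic geometry $(\mcG\to M,\omega)$ of type $(G,P)$, regular and normal unless we say otherwise, attaches to each irreducible representation $\V$ of $G$ a tractor bundle $\mathcal V$, a \textit{normal tractor connection} $\nabla$ on it, and an overdetermined operator $\Theta_0$ on a quotient of $\mathcal V$, the \textit{first BGG operator} \cite{CD,CSS}. Parallel sections of $\mathcal V$ project to solutions of $\Theta_0(\sigma)=0$, and these solutions are called \textit{normal}. The space of all solutions corresponds instead to the parallel sections of the \textit{prolongation connection} \cite[Theorems 1.2, 1.3]{HSSS}. That connection equals $\nabla$ iff the Cartan curvature $\kappa$ satisfies $\partial^*(\kappa\cdot s)=0$ for all $s\in\mathcal V$, where $\partial^*$ is the Kostant codifferential.

The two connections are known to agree for the standard representations in projective and conformal geometry \cite{BEG} and for twistor spinors (see \cite{H}). Sagerschnig and Willse \cite[Theorem 1]{SW} added the $7$-dimensional representation for $(2,3,5)$ distributions, and raised the corresponding question for $(3,6)$ distributions. Such cases are regarded as rare \cite{GST}. There is a test for the normality of a given solution \cite{H}, and particular operators and geometries have been analysed, for example in \cite{CGM,GZ,Guo}. We know of no classification, and the purpose of this article is to give one.

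We number the simple roots $\alpha_i$ and fundamental weights $\varpi_i$ as Bourbaki does. The \textit{type} $(\g,j)$ is given by the maximal parabolic subgroup at the node $j$. We label $\V$ by the highest weight $\Lambda=\sum\Lambda_i\varpi_i$ of $\V^*$. On a flat geometry every solution is normal, so only types with curved geometries are of interest; they are listed in the appendix.

\begin{theorem}\label{main}
Let $\g$ be a split real simple Lie algebra of rank $\ell\geq3$ or of type $G_2$, let $(\g,j)$ be a type that admits curved geometries, and let $\Lambda\neq0$. Consider the following table, up to diagram automorphisms.
\[
\begin{array}{l|l|l}
\text{geometry}&(\g,j)&\Lambda\\ \hline
\text{projective}&(A_\ell,1)&\varpi_1,\ \varpi_\ell\\
\text{conformal}&(B_\ell,1),\ (D_\ell,1)&\varpi_1\text{ and the (half-)spin weights}\\
\text{contact projective}&(C_\ell,1)&\varpi_1\\
\text{split quaternionic contact}&(C_\ell,2),\ \ell\geq4&\varpi_1,\dots,\varpi_\ell\\
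(3,6)\text{ distributions}&(B_3,3)&\varpi_1,\ \varpi_3\\
(2,3,5)\text{ distributions}&(G_2,1)&\varpi_1
\end{array}
\]
\begin{enumerate}
\item If $(\g,j,\Lambda)$ is in the table, then on every geometry of this type $\nabla$ is the prolongation connection, and all solutions are normal.
\item If it is not, then on some geometry of this type $\nabla$ is not the prolongation connection. Moreover, some geometry has a non-normal solution, except possibly for $(B_3,3,m\varpi_1)$ and $(C_\ell,2,m\varpi_\ell)$, $\ell\geq4$, with $m\geq3$ odd.
\end{enumerate}
\end{theorem}

Part (1) is a case of a criterion valid for all parabolic subgroups and real forms. Let $\lambda$ be the highest root and $e_\delta$ the root vectors. By Kostant's Theorem \cite[\S3.3]{CS}, the harmonic elements of $\bigwedge^2\p_+\otimes\g$ form, after complexification, a sum of irreducible $\g_0$-modules $\HH_w$. Here $w=s_js_k$, where $j$ is a crossed node and $k\ne j$ is crossed or adjacent to $j$. The lowest weight vector of $\HH_w$ is
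\[
\phi_w=e_{\alpha_j}\wedge e_\beta\otimes e_{-\gamma},\qquad\beta:=s_j\alpha_k,\quad\gamma:=w\lambda .
\]
We call $w$ \textit{regular} if $\phi_w$ has positive homogeneity.

\begin{theorem}\label{criterion}
Let $\g_{\mathbb C}$ be simple and $P$ any parabolic subgroup. Suppose that a geometry is torsion-free and that, for each $w=s_js_k$ that occurs in its harmonic curvature,
\begin{equation}\label{test}
e_\lambda e_{\alpha_k}=e_\lambda e_{s_k\alpha_j}=0\quad\text{on }\V_{\mathbb C}.
\end{equation}
Then $\nabla$ is the prolongation connection, and all solutions are normal.
\end{theorem}

The proof is short, so we give it here. It follows the strategy of \cite{SW}, with a root computation in place of the tensor computation there.

\begin{proof}[Proof of Theorem \ref{criterion}]
For $\phi\in\bigwedge^k\p_+\otimes\End\V$ put $Q(\phi)v:=\partial^*(\phi v)$. The map $Q$ is $P$-equivariant, so $\mathbb E:=\ker Q\cap\ker\partial^*\subset\bigwedge^2\p_+\otimes\g$ is a $P$-submodule. The three root vectors in $\phi_w$ commute, and
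\begin{equation}\label{Qphi}
Q(\phi_w)=e_{\alpha_j}\otimes e_\beta e_{-\gamma}-e_\beta\otimes e_{\alpha_j}e_{-\gamma}.
\end{equation}
The element $w^{-1}$ sends $\alpha_j,\beta,-\gamma$ to $-s_k\alpha_j,-\alpha_k,-\lambda$. Taking adjoints shows that $Q(\phi_w)=0$ iff \eqref{test} holds, and then $\HH_w\subset\mathbb E_{\mathbb C}$. For a torsion-free geometry whose harmonic curvature takes values in such a submodule, the full curvature does too \cite[Corollary 3.2]{Cap}. Hence $Q(\kappa)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
For the types in the table, every regular $w$ has $e_{-\gamma}\in\g_0$, so all geometries are torsion-free, again by \cite[Corollary 3.2]{Cap}. It remains to see that for $a\in\{\alpha_k,s_k\alpha_j\}$ the weight $\lambda+a$ is not a difference of two weights of $\V$.

For the standard representations of $\mfsl$ and $\mfsp$ and their duals, every such difference is a root or $0$, and $\lambda+a$ is neither. In the orthogonal cases $\lambda+a$ is one of $\eps_1+2\eps_2\pm\eps_3$, $2\eps_1+\eps_2\pm\eps_3$, $\eps_1+2\eps_2$. None of these is a difference of weights of the standard or a spin representation. For $(C_\ell,2)$ its $\eps_1$-coefficient is $3$, while the weights of a fundamental representation have coefficients $0,\pm1$. For $G_2$ the same holds of the $\alpha_2$-coefficient.
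\end{proof}

We record two consequences. The first shows that \cite[Theorem 1]{SW} has no analogue for any other representation, and the second answers the question raised there.

\begin{corollary}
For $(2,3,5)$ distributions, the $7$-dimensional representation is the only nontrivial irreducible one whose first BGG operator always has only normal solutions.
\end{corollary}

\begin{corollary}
For an oriented $(3,6)$ distribution, the kernel of the first BGG operator of the spin representation is the space of almost Einstein scales of the conformal structure of Bryant \cite{Bryant}.
\end{corollary}

\begin{proof}
The spin tractor bundle of the distribution, with its normal connection, is the conformal standard tractor bundle with its normal connection \cite{HS}. By Theorem \ref{main}(1), both kernels consist of the projections of its parallel sections.
\end{proof}

One might expect that all solutions are normal \textit{only} when the two connections always agree. For general parabolic subgroups this is false.

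\begin{theorem}\label{borel}
Let $\g=\mfsp(6,\R)$, let $P$ be a Borel subgroup, and let $\Lambda=m\varpi_3$ with $m\geq3$ odd. Then on every geometry all solutions are normal, but on some geometry $\nabla$ is not the prolongation connection.
\end{theorem}

We do not know whether the two sequences excepted in Theorem \ref{main} behave in the same way. Nor do we classify the automatically normal representations for $A_2$, for $B_2$, or for non-maximal parabolic subgroups.

Section \ref{sec:bgg} fixes notation and gives two ways to recognise solutions. Section \ref{sec:harmonic} finds non-normal solutions on geometries with constant harmonic curvature, which settles most weights. Section \ref{sec:parallel} treats the weights for which $\Theta_0$ has first order. Section \ref{sec:examples} contains the remaining examples and completes the proofs of Theorems \ref{main} and \ref{borel}.

\section{The first BGG operator}\label{sec:bgg}

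\subsection{Notation}
From now on $\g$ is split and all constructions are local. Our reference for the general theory is \cite[\S3]{CS}. We use a Chevalley basis, write $\n_-$ for the sum of all negative root spaces, and let $\theta^\delta$ be the form dual to $e_{-\delta}$. We identify $\bigwedge^k\p_+\otimes\V$ with the cochains of $\g_-$. The differential $\partial$ is adjoint to $\partial^*$ for the usual inner product, in which $e_\delta$ and $e_{-\delta}$ act by adjoint operators. We put $\square=\partial\partial^*+\partial^*\partial$. A subscript on a cochain denotes a homogeneous component. The lowest nonzero component of $\kappa$ is harmonic.

The grading $\V=\V_0\oplus\V_1\oplus\cdots$ starts with $\V_0=\ker\g_-\cong\V/\p_+\V$, whose lowest weight is $-\Lambda$. A section $\sigma$ of the bundle with fibre $\V_0$ has a unique lift $s=L_0\sigma$ with $\partial^*\nabla s=0$. It is a solution iff $\nabla s\in\im\partial^*$, and a normal solution iff $\nabla s=0$. In the latter case $\kappa\cdot s=0$.

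Under the Cartan product, the sum of the modules $\V_0$ over all $\Lambda$ is an integral domain on which $\g_0$ acts by derivations. By Kostant's Theorem, the harmonic elements of $\bigwedge^2\p_+\otimes\V$ have the lowest weight vectors $e_{\alpha_j}\wedge e_\beta\otimes v_{-w\Lambda}$, where $v_{-w\Lambda}$ has weight $-w\Lambda$.

\subsection{Two descriptions of solutions}
Let $v^*\in\V^*$ be a highest weight vector, and let $X_i:=\omega^{-1}(e_{-\alpha_i})$.

\begin{lemma}\label{scalar}
For any $P$, a section $\sigma$ is a solution iff the function $f=\langle v^*,\sigma\rangle$ on $\mcG$ satisfies $X_i^{\Lambda_i+1}f=0$ for all crossed nodes $i$. In fact $X_i^{\Lambda_i+1}f$ is the lowest weight coefficient of the $i$th irreducible component of $\Theta_0(\sigma)$.
\end{lemma}

\begin{proof}
Put $s=L_0\sigma$, $e=e_{-\alpha_i}$, $f_r=\langle e^rv^*,s\rangle$ and $\psi_r=\langle e^rv^*,(\nabla s)(e)\rangle$. Then $X_if_r=f_{r+1}+\psi_r$ and $f_{\Lambda_i+1}=0$. Let $v$ be the lowest weight vector of $\V$. The weight space of $\p_+\otimes\V$ of weight $-\Lambda+(r+1)\alpha_i$ is spanned by $e_{\alpha_i}\otimes e_{\alpha_i}^rv$. For $r<\Lambda_i$ this element is not in $\ker\partial^*$, so $\psi_r=0$. For $r=\Lambda_i$ it is the lowest weight vector of the $i$th harmonic component. So $X_i^{\Lambda_i+1}f=\psi_{\Lambda_i}$ is the stated coefficient.
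\end{proof}

Now let $P$ be the maximal parabolic subgroup at $j$. Let $\omega'=\omega'_-+\omega'_0$ be a $1$-form on $M$ with values in $\g_-\oplus\g_0$ that defines a regular, not necessarily normal, Cartan connection on $M\times P$. Suppose that the component $\tau:=\kappa'_1$ of its curvature satisfies $\partial^*\tau=0$. The usual normalization \cite[3.1.10, 3.1.13]{CS} gives a normal connection $\omega=\omega'+B$, with $B$ of homogeneity at least $2$, such that
\[
\kappa_1=\tau,\qquad\kappa_2=\kappa'_2+\partial B_2,\qquad B_2\in\im\partial^*.
\]
In particular, $B_2$ has the same weight as $\kappa'_2$ if the latter is a weight vector. Let $\rho$ be the restriction of $\kappa_2$ to $\g_{-1}\times\g_{-1}$, which has values in $\g_0$.

\begin{lemma}\label{weyl}
Suppose $\Lambda_j=0$ and that $\sigma:M\to\V_0$ satisfies $d\sigma+\omega'_0\sigma=0$. Then $\sigma$ is a solution. If it is normal, then $\rho(X,Y)\sigma=\partial B_2(X,Y)\sigma=0$ for all $X,Y\in\g_{-1}$.
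\end{lemma}

\begin{proof}
Write $L_0\sigma=\sigma+s_1+\cdots$. The homogeneity $1$ part of $\nabla L_0\sigma$ is $\partial s_1$. It lies in $\ker\partial^*$, so $s_1=0$. As $\Lambda_j=0$, the operator $\Theta_0$ sees only this part, and $\Theta_0(\sigma)=0$. The $\V_0$-component of $\kappa(X,Y)L_0\sigma$ is $\rho(X,Y)\sigma$. Finally $\kappa'\sigma=0$, since $\sigma$ is parallel for $\omega'$.
\end{proof}

For a root $\alpha$ of $\g_1$ put $\Omega_\alpha:=\partial(\theta^\alpha\otimes e_\alpha)$. Thus $\Omega_\alpha(e_{-\alpha},e_{-\delta})=[e_\alpha,e_{-\delta}]$ for all other roots $\delta$ of $\g_1$.

\begin{lemma}\label{lowest}
Suppose $\Lambda_j=0$ and $(\Lambda,\alpha)>0$, and let $v\in\V_0$ be the lowest weight vector. Then $\Omega_\alpha(X,Y)v\neq0$ for some $X,Y\in\g_{-1}$.
\end{lemma}

\begin{proof}
The $\g_0$-module $\g_1$ is irreducible, and $(\Lambda,\alpha)>(\Lambda,\alpha_j)$. So $e_\alpha$ is not in the lowest eigenspace of $\Lambda$, and there is a root $\mu$ of $\g_0$ with $(\Lambda,\mu)>0$ and $[e_{-\mu},e_\alpha]\neq0$. Then $\Omega_\alpha(e_{-\alpha},e_{\mu-\alpha})$ is a nonzero multiple of $e_\mu$, and $e_\mu v\neq0$.
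\end{proof}

\section{Geometries with constant harmonic curvature}\label{sec:harmonic}

The geometries in this section are deformations of $\g_-$ by a harmonic cochain. For $\phi=\phi_w$ this construction is due to Kruglikov and The \cite{KT}.

Fix a node $t$. Grade $\g$ by the coefficient of $\alpha_t$, and grade $\V$ accordingly, with the lowest weight in \textit{degree} $0$. Let $d$ be the degree of $\lambda$, let $U\subset\g$ be the subspace of degree $-d$, and put $\f=\g_-+U$.

\begin{lemma}\label{harmonic}
Let $w$ be regular, and let $\phi\in\HH_w$ be a sum of terms $\eta\otimes A$ with $A\in U$ and $\eta$ of a fixed degree $e<d$. Then there is a homogeneous geometry with curvature $\phi$. Let $\h\subset U$ be an ideal of $\f$ containing the values of $\phi$, and let $\V^{\h}$ be its kernel in $\V$. Suppose that $v\in\V$ has degree $d$, that $\f v\subset\V^\h$, and that $\phi v$ is nonzero and lies in $\im\partial$. Then this geometry has a non-normal solution.
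\end{lemma}

\begin{proof}
By degree, $\phi(U,\cdot)=0$ and $U\cap\g_0$ annihilates $\phi$. Since also $\partial\phi=0$, the bracket $[\,\cdot\,,\cdot\,]-\phi$ makes $\f$ a Lie algebra. Let $F$ be a Lie group with this Lie algebra. The inclusion $\f\subset\g$ defines a homogeneous geometry on $F/\exp(U\cap\g_0)$ with curvature $\phi$ \cite[1.5.15]{CS}.

Write $\phi v=-\partial\psi$ with $\psi\in\im\partial^*$ of degree $e$. Then $\psi(U)=0$, and $U$ annihilates the values of $\psi$. Let $X\in\f$ act on $\V^\h$ as usual, and on $v$ by $v\mapsto Xv+\psi(X)$. The equation $\partial\psi=-\phi v$ says exactly that this is a representation $\pi$ of the deformed algebra on $\R v\oplus\V^\h$. The tractor $s(g)=\pi(g)^{-1}v$, $g\in F$, satisfies $\nabla s=-\psi$, which is a nonzero element of $\im\partial^*$.
\end{proof}

\begin{proposition}\label{KT}
Suppose that $(\g,j)\neq(G_2,1)$, that $w=s_js_k$ is regular, and that $\Lambda_j+\Lambda_k>0$. Then some geometry has a non-normal solution, unless $\Lambda\in\{\varpi_j,\varpi_k\}$ and $(\Lambda,\gamma)=0$.
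\end{proposition}

\begin{proof}
Take $\phi=\phi_w$. If $\ell\geq3$, take $t\notin\{j,k\}$, so that $e=0$. For $(G_2,2)$ take $t=1$, so that $e=1$ and $d=3$. In both cases $e_{-\gamma}\in U$. Let $\h$ be the ideal of $\n_-$ generated by $e_{-\gamma}$.

Suppose that $e_{-\delta}\in\h$ and $(\Lambda,\delta)>0$. Then $e_\delta$ sends the lowest weight vector out of $\V^\h$. Applying negative root vectors, we reach a vector $v\notin\V^\h$ with $\n_-v\subset\V^\h$, of weight $-\Lambda+\nu$ with $\nu\leq\delta$. It has degree $d$. The map $\h\to\V$, $A\mapsto Av$, is $\n_-$-equivariant, so $e_{-\gamma}v\neq0$.

The cochain $\phi_wv=e_{\alpha_j}\wedge e_\beta\otimes e_{-\gamma}v$ is closed and is annihilated by $\n_-\cap\g_0$. Its harmonic part is therefore a combination of Kostant's lowest weight vectors. It is orthogonal to all of them unless $e_{-\gamma}v$ has weight $-w\Lambda$, which requires
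\begin{equation}\label{obstruction}
\Lambda_j\alpha_j+\Lambda_k\beta=\Lambda-w\Lambda=\nu-\gamma\leq\delta-\gamma .
\end{equation}
So Lemma \ref{harmonic} applies whenever \eqref{obstruction} fails for some such $\delta$.

If $(\Lambda,\gamma)>0$, take $\delta=\gamma$. Otherwise $\Lambda$ is supported on nodes outside the support of $\gamma$; these are listed in the appendix. If $\Lambda_j>0$, take $\delta=\gamma+\alpha_j$, and \eqref{obstruction} forces $\Lambda=\varpi_j$. If $\Lambda_j=0$, then $w=s_2s_1$ in type $A$ or $C$. Take $\delta=\gamma+\beta$, and \eqref{obstruction} forces $\Lambda=\varpi_k$.
\end{proof}

\subsection{Quaternionic contact structures}
For the type $(C_\ell,2)$ put $n=\ell-2$. Then $\g_{-1}=\R^2\otimes F$ with $F=\R^{2n}$ symplectic. For $w=s_2s_1$ the module $\HH_w$ consists of the quartics $\Psi$ on $F$, with
\[
\phi(e\otimes y,e'\otimes y')=\det(e,e')\,\Psi(y,y'),
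\]
where $\Psi(y,y')\in S^2F^*=\mfsp(F)$ is the second derivative of $\Psi$ in the directions $y,y'$.

If $\Lambda_1=\Lambda_2=0$, we realise $\V_0$ as a space of functions of an isotropic frame $(y_1,\dots,y_n)$. Choose Darboux coordinates $x_0,\dots,x_{n-1},p_0,\dots,p_{n-1}$. For coordinates $u_1,\dots,u_r$ let $[u_1\cdots u_r]:=\det(u_a(y_b))_{a,b\leq r}$. Then $\V_0$ is spanned by the products containing $\Lambda_{r+2}$ minors of size $r$ for each $r$. For $v\in\V_0$, the harmonic part of the closed cochain $\phi v$ is its projection to the Cartan product of $S^2F$ and $\V_0$. This is the function
\begin{equation}\label{cartan}
Dv:=\bigl(\Psi(y_1,y_1)\cdot v\bigr)(y_1,\dots,y_n).
\end{equation}

\begin{proposition}\label{qc}
For $(C_\ell,2)$, $\ell\geq4$, suppose that $\Lambda_1=\Lambda_2=0$ and that $\Lambda$ is neither fundamental nor a multiple of $\varpi_\ell$. Then some geometry has a non-normal solution.
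\end{proposition}

\begin{proof}
We apply Lemma \ref{harmonic} with $t=\ell$ and $\h=U$. It suffices to find a quartic $\Psi(x)$ and an element $v\in\V_0$, linear in the $p_i$, with $Dv=0$ and $\phi v\neq0$. Multiplying $v$ by minors in the $x_i$ preserves these properties. So we may assume that $\Lambda=\varpi_{r+2}+\varpi_{s+2}$ with $r\leq s$ and $r<n$.

If $r=s=1$, take $\Psi=x_0^2x_1^2$ and $v=[x_0][p_0]-[x_1][p_1]$. Then $Dv=0$, while the value $x_0^2$ of $\phi$ does not annihilate $v$.

If $s\geq2$, take $\Psi=x_0^2(x_1^2+\dots+x_r^2)$ and write $\xi_i=x_i(y_1)$. Up to a common factor, $D$ is the derivation that kills the $x_i$ and sends $p_i$ to $\xi_0^2x_i+2\xi_0\xi_ix_0$ for $1\leq i\leq r$. Put
\[
v_1=\sum_{i=1}^r[x_1\cdots x_{i-1}\,p_i\,x_{i+1}\cdots x_r],\qquad v_2=[x_0\,p_1\,x_2\cdots x_{s-1}].
\]
Cramer's rule gives $Dv_1=(r+2)\xi_0^2[x_1\cdots x_r]$, and clearly $Dv_2=\xi_0^2[x_0\cdots x_{s-1}]$. Hence $D$ kills
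\[
v=v_1[x_0\cdots x_{s-1}]-(r+2)[x_1\cdots x_r]v_2 .
\]
The value $x_0x_1$ of $\phi$ sends $v$ to a nonzero multiple of $[x_0x_2\cdots x_r][x_0\cdots x_{s-1}]$.
\end{proof}

\section{Geometries with a parallel section}\label{sec:parallel}

In this section $\Lambda\neq0$ and $\Lambda_j=0$. All the solutions come from Lemma \ref{weyl}.

\subsection{Projective and conformal structures}

\begin{proposition}\label{projconf}
Let $(\g,j)$ be $(A_\ell,1)$, $(B_\ell,1)$, or $(D_\ell,1)$ with $\ell\geq4$. If $\Lambda_1=\Lambda_2=0$ and $\Lambda$ is not in the table, then some geometry has a non-normal solution.
\end{proposition}

\begin{proof}
We take for $\omega'$ a soldering form together with a Levi-Civita connection. Then $B_2$ is, up to sign, the Schouten tensor. Let $T$ denote the tangent space. We suppress densities, which are parallel.

In the projective case use the product metric on $S^2\times\R^{\ell-2}$. For nonzero $X$ tangent to $S^2$ and $Y$ tangent to $\R^{\ell-2}$, the endomorphism $N=\partial B_2(X,Y)$ is a nonzero multiple of $\langle X,\cdot\rangle Y$. The module $\V_0$ is a Cartan product of factors $\bigwedge^iT$ with $1\leq i\leq\ell-2$, and it is not $T$. If a factor with $i\geq2$ occurs, let $v_1$ be the wedge product of the area bivector of $S^2$ with $i-2$ constant vectors independent of $Y$. Otherwise let $v_1\in S^2T$ be the inverse metric of $S^2$. In the other factors take constant multivectors on $\R^{\ell-2}$, with product $v_2$. Then $\sigma=v_1v_2$ is parallel and $N\sigma=(Nv_1)v_2\neq0$.

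In the conformal case the dimension is $n\geq5$. Use the product of the plane wave $2\,du\,dz+x^2du^2+dx^2$ with a flat $\R^{n-3}$ of the appropriate signature. Its holonomy algebra is spanned by $\partial_z\wedge\partial_x$, and $B_2$ is a nonzero multiple of $du^2$. So the values $\partial B_2(\partial_u,Y)$ with $Y\perp\partial_z$ fill the nilradical $\n$ of the stabiliser of the null line $\R\partial_z$.

Since $\Lambda$ is not a spin weight, $\V_0$ has a Cartan factor $\bigwedge^iT$ with $2\leq i<n/2$, or an irreducible half of $\bigwedge^iT$ with $i=n/2$. As $i\leq n-3$, there is a nonzero constant $i$-vector on $\R^{n-3}$. Its projection $v_1$ to this factor is nonzero and parallel. It has weight $0$ for the boost in the $uz$-plane, whereas the vectors killed by $\n$ have the extreme weight. So $\n v_1\neq0$. In the complementary factor take $v_2\neq0$ killed by $\n$, and put $\sigma=v_1v_2$.
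\end{proof}

\subsection{Contact structures}
Suppose that the grading is a contact grading, and write $\delta^*=\lambda-\delta$ for the roots $\delta$ of $\g_1$. Let $\theta$ be the Maurer--Cartan form of $\exp\g_-$, so that $\theta^\delta=dy^\delta$ for these roots. For a function $A$ with values in $\g_{-1}\oplus\g_0$, the form $\omega'=\theta+\theta^\alpha\otimes A$ has curvature
\begin{equation}\label{wave}
(dA+[\theta,A])\wedge\theta^\alpha .
\end{equation}

\begin{proposition}\label{contact}
Suppose that the grading is a contact grading and that $\g$ is not of type $A$ or $G_2$. Let $k$ be a neighbour of $j$, with $\alpha_k$ long unless $\g$ is of type $C$. If $\Lambda_j=\Lambda_k=0$, then some geometry has a non-normal solution.
\end{proposition}

\begin{proof}
Suppose first that $\g$ is not of type $C$, and give the long roots square length $2$. Put $\delta=\lambda-\alpha_j$, $\alpha=\delta-\alpha_k$ and $b=e_{-\alpha_k}$. Take $A=y^\delta y^{\delta^*}e_{-\alpha^*}+c\,y^\delta b$ with $c$ constant. By \eqref{wave},
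\[
\tau=y^{\delta^*}\theta^\delta\wedge\theta^\alpha\otimes e_{-\alpha^*}
+y^\delta\bigl(\theta^{\delta^*}\wedge\theta^\alpha\otimes e_{-\alpha^*}+c\,\partial(\theta^\alpha\otimes b)\bigr),
\qquad\kappa'_2=c\,\theta^\delta\wedge\theta^\alpha\otimes b .
\]
The first term of $\tau$ is in $\ker\partial^*$, because $e_\delta,e_\alpha,e_{-\alpha^*}$ commute.

The coefficient of $y^\delta$ has weight $\alpha-\alpha_k$, of square length $6$. If this weight is a sum of two roots, both are long and have inner product $3$ with it, so they are $\alpha$ and $-\alpha_k$. The corresponding weight space of $\p_+\otimes\g$ is thus spanned by $\theta^\alpha\otimes b$. Since $[e_{\delta^*},e_{-\alpha^*}]\neq0$, the element $\partial^*(\theta^{\delta^*}\wedge\theta^\alpha\otimes e_{-\alpha^*})$ is a nonzero multiple of it. Hence $\partial^*\tau=0$ for a unique $c\neq0$.

Now $\kappa'_2$ has weight $2\alpha$ and $\alpha$ is long, so $B_2=p\,\theta^\alpha\otimes e_\alpha$. Here $p\neq0$, since $\kappa'_2$ is not orthogonal to $\Omega_\alpha$. The lowest weight vector is killed by $b$, and $(\Lambda,\alpha)>0$. By Lemmas \ref{weyl} and \ref{lowest} it is a non-normal solution.

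In type $C$ take $\alpha=\eps_1-\eps_2$, $b=e_{-2\eps_2}$ and $A=y^{\alpha^*}b$. Then $\kappa'=\theta^{\alpha^*}\wedge\theta^\alpha\otimes b$, which is not in $\ker\partial^*$. By weight, $B_2=p\,\theta^\alpha\otimes e_\alpha+p'\theta^\lambda\otimes b$. The harmonic cochain $\kappa_2$ vanishes on $(e_{-\alpha},e_{-\lambda})$, so $p=0$ would imply $p'=0$. Hence $p\neq0$.

Choose $r\geq3$ with $\Lambda_r>0$. Let $u_{\pm i}$, $2\le i\le\ell$, be a symplectic weight basis of $\R^{2\ell-2}$, and put
\[
v_1=(u_2\wedge u_{-2}-u_3\wedge u_{-3})\wedge u_{-4}\wedge\dots\wedge u_{-r}.
\]
Let $\sigma$ be the product of $v_1$ with the lowest weight vector for $\Lambda-\varpi_r$. It is killed by $b$, but not by $e_{-\eps_2-\eps_3}$. The latter is a multiple of $\partial B_2(e_{-\alpha},e_{-\eps_1-\eps_3})\neq0$.
\end{proof}

\subsection{Irreducible structures with torsion}
The remaining geometries of this section are left-invariant. Suppose that $[\,\cdot\,,\cdot\,]+c$ is a Lie bracket on the vector space $\g_-$, with $c$ of positive homogeneity, and that $\Gamma\in\p_+\otimes\g$ has homogeneity $1$. Then $\omega'=\id+\Gamma$ is a left-invariant form on the corresponding Lie group, and $\tau=\partial\Gamma-c_1$.

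\begin{proposition}\label{irreducible}
Some geometry has a non-normal solution in each of the following cases.
\[
\begin{array}{l|l|l|l}
(\g,j)&\text{condition}&\alpha&\Sigma\\ \hline
(A_\ell,j),\ 3\leq j<\ell&\Lambda_r>0\text{ for some }r>j&\eps_3-\eps_{\ell+1}&\eps_1-\eps_{\ell+1},\ \eps_2-\eps_{\ell+1}\\
(C_\ell,\ell)&\Lambda_{\ell-1}=0&\eps_1+\eps_\ell&2\eps_1,\ \eps_1+\eps_2\\
(D_\ell,\ell),\ \ell\geq5&&\eps_1+\eps_4&\eps_1+\eps_2,\ \eps_1+\eps_3\\
(E_6,1)&&\lambda-\alpha_2&\lambda\\
(E_7,7)&&\lambda-\alpha_1&\lambda
\end{array}
\]
\end{proposition}

\begin{proof}
The last two columns list roots of $\g_1$, and $(\Lambda,\alpha)>0$ in every case. For the roots $\delta\neq\alpha$ of $\g_1$ put
\[
b_\delta=[e_\alpha,e_{-\delta}],\qquad\phi_\delta=\theta^\delta\otimes b_\delta,\qquad u_\delta=\theta^\alpha\wedge\phi_\delta .
\]
Then $b_\delta=0$ iff $\delta\perp\alpha$, and $\Omega_\alpha=\sum u_\delta$. For $\delta\in\Sigma$ the $b_\delta$ are commuting negative root vectors. Take
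\[
c=\sum_{\delta\neq\alpha}s_\delta\,\theta^\alpha\wedge\theta^\delta\otimes e_{-\delta},\qquad\Gamma=\sum_{\delta\in\Sigma}g_\delta\phi_\delta .
\]
As $\g_-$ is abelian, $c$ is a Lie bracket for all $s_\delta$.

We first arrange that $\partial^*\tau=0$ with $\Gamma\neq0$. Since $\tau$ has weight $\alpha$, we need it to be orthogonal to each $\partial\phi_\delta$, and to $\partial(\theta^\alpha\otimes h)$ for each $h$ in the Cartan subalgebra. We have $[e_{-\alpha},b_\delta]=n_\delta e_{-\delta}$ and $|b_\delta|^2=n_\delta|e_{-\delta}|^2$, where $n_\delta=\langle\delta,\alpha^\vee\rangle$. So the first conditions read
\begin{equation}\label{sdelta}
s_\delta|u_\delta|^2=\langle\partial\Gamma,\partial\phi_\delta\rangle ,
\end{equation}
and they determine $s_\delta$ for $\delta\not\perp\alpha$.

The remaining $s_\delta$ can be chosen to meet the second conditions, provided these hold for $h$ in the common kernel $K$ of the roots $\delta\perp\alpha$ of $\g_1$. By inspection $\dim K=|\Sigma|$. The condition for $h=\alpha^\vee\in K$ follows from \eqref{sdelta}, because $\partial e_\alpha=-\theta^\alpha\otimes\alpha^\vee-\sum\phi_\delta$ is closed. This leaves $|\Sigma|-1$ linear equations for the $g_\delta$, which have a nonzero solution. Note that then $\partial\Gamma\neq0$.

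The lowest weight vector $v$ is now a solution, and $\kappa'_2=-\sum_{\delta\in\Sigma}s_\delta g_\delta u_\delta$. If $\alpha$ is long, then $B_2=p\,\theta^\alpha\otimes e_\alpha$. From $\kappa_2\perp\Omega_\alpha$ and \eqref{sdelta} we get
\[
p\,|\Omega_\alpha|^2=\sum s_\delta g_\delta|u_\delta|^2=|\partial\Gamma|^2>0 .
\]
So $v$ is not normal, by Lemmas \ref{weyl} and \ref{lowest}.

In type $C$ we have instead
\[
B_2=p\,\theta^\alpha\otimes e_\alpha+p_1\theta^{2\eps_1}\otimes e_{2\eps_\ell}+p_2\theta^{2\eps_\ell}\otimes e_{2\eps_1}.
\]
Suppose that $v$ is normal. The values of $\partial B_2$ on $(e_{-\alpha},e_{-\eps_{\ell-1}-\eps_\ell})$ and on $(e_{-2\eps_\ell},e_{-\eps_1-\eps_{\ell-1}})$ are nonzero multiples of $p\,e_{\eps_1-\eps_{\ell-1}}$ and $p_2e_{\eps_1-\eps_{\ell-1}}$. This root vector does not kill $v$, so $p=p_2=0$.

Put $\Omega'=\partial(\theta^{2\eps_1}\otimes e_{2\eps_\ell})$, and let $\Omega''$ be the component of $\Omega_\alpha$ orthogonal to $\Omega'$. The cochain $\Omega'$ is orthogonal to $u_\delta$ for $\delta\neq2\eps_1$ and is not a multiple of $u_{2\eps_1}$. Hence $\langle u_\delta,\Omega''\rangle>0$ for both $\delta\in\Sigma$. The two cochains $\partial\phi_\delta$, $\delta\in\Sigma$, are orthogonal, so \eqref{sdelta} gives $s_\delta g_\delta|u_\delta|^2=g_\delta^2|\partial\phi_\delta|^2$. Therefore $\langle\kappa_2,\Omega''\rangle<0$. This contradicts $\partial^*\kappa_2=0$, as $\Omega''\in\im\partial$.
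\end{proof}

\subsection{Terms quadratic in the torsion}
The last four families include representations that satisfy \eqref{test}. We detect their non-normal solutions through the square of the torsion. For almost Grassmannian structures, the standard prolongation connections are described explicitly in \cite{Guo}. Let $X_a$ and $Z^a$ be dual bases of $\g_-$ and $\p_+$.

\begin{lemma}\label{quadratic}
Suppose that the harmonic elements of homogeneity $1$ form one module $\HH_w$, and that $\V$ satisfies \eqref{test} for this $w$. For $X\in\g_{-1}$ put
\[
q(X):=\sum_{a,b}Z^a\,\tau(\tau(X_a,X_b),X)\,Z^b\in\End\V .
\]
If the values of $\rho$ at a point annihilate $\V_0$, then so does every $q(X)$.
\end{lemma}

\begin{proof}
The elements $\phi\in\bigwedge^2\p_+\otimes\g$ with $Q(\phi)\V_0=0$ form a $\g_0$-submodule $N$. It is preserved by $\square$, which is a scalar on each isotypic component. For $v\in\V_0$ we have $\kappa_2v=\rho v=0$. So $\kappa_2\in N$, and hence $\partial^*\partial\kappa_2\in N$.

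The Bianchi identity \cite[1.5.9]{CS} gives $\partial\kappa_2=\pm\Xi+\sum Z^a\wedge\tau_a$. Here $\Xi$ is the cyclic sum of $\tau(\tau(\cdot,\cdot),\cdot)$, and the $\tau_a\in\HH_w$ are derivatives of $\tau$. Now $\partial^*(Z^a\wedge\tau_a)=-Z^a\cdot\tau_a$ lies in $\ker Q$, a $\p$-module containing $\HH_w$. Thus $\partial^*\Xi\in N$.

On $\End\V$-valued chains we have $\partial^*=Q-R$, where
\[
R(Z_1\wedge\dots\wedge Z_k\otimes A)=\sum_i(-1)^iZ_1\wedge\cdots\widehat{Z_i}\cdots\wedge Z_k\otimes AZ_i .
\]
As $Q^2=0$, it follows that $Q\partial^*\Xi=-QR\,\Xi$. Its value on $X\in\g_{-1}$ is $\pm\sum Z^a\Xi(X_a,X_b,X)Z^b$. By \eqref{Qphi} and equivariance, $\sum Z^a\tau(X_a,Y)=\sum\tau(X_b,Y)Z^b=0$ for all $Y$. So two of the three cyclic terms drop out, and the third is $q(X)$.
\end{proof}

\begin{proposition}\label{frames}
Some geometry has a non-normal solution in each of the following cases:
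\begin{enumerate}
\item[(a)] $(A_\ell,2)$ with $\ell\geq4$ and $\Lambda_1=0$;
\item[(b)] $(B_\ell,\ell)$ with $\ell\geq4$;
\item[(c)] $(C_\ell,\ell-1)$ with $\Lambda_\ell=0$;
\item[(d)] $(B_\ell,3)$ with $\ell\geq4$, and $(D_\ell,3)$ with $\ell\geq5$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tau_X=\tau(X,\cdot)\in\End\g_-$. In each case we construct a left-invariant $\omega'$ with $\partial^*\tau=0$ and the following two properties.
\begin{enumerate}
\item[(i)] $\omega'_0=dx\otimes h+\Gamma'$, where $x$ is a function, $h\in\g_0$, and the values of $\Gamma'$ annihilate $\V_0$.
\item[(ii)] The form $\tr(\tau_X\tau_Y)$ on $\g_{-1}$ is nonzero.
\end{enumerate}

\textit{These properties suffice.} By (i), $\exp(-xh)v$ is a solution for every $v\in\V_0$. If all of these are normal, then $\rho\V_0=0$. The grading element acts on $\V_0$ by a nonzero scalar, so the annihilator of $\V_0$ in $\g_0$ is the sum of the simple ideals on which $\Lambda$ vanishes. Hence also $\rho\V^\flat_0=0$, where $\V^\flat$ is the standard representation or, in case (d), the standard or a suitable (half-)spin representation. These representations satisfy \eqref{test} for the component of homogeneity $1$, by the weight comparison used in the introduction.

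It is therefore enough, by Lemma \ref{quadratic} and (ii), to show that for $v\in\V^\flat_0$
\begin{equation}\label{qtrace}
q(X)v=C\sum_{X_a\in\g_{-1}}\tr(\tau_X\tau_{X_a})\,Z^av,\qquad C\neq0 .
\end{equation}
We use the natural bases of $\g_-$ given in the first column below, with superscripts for components. For the $r$th basis vector $v$ of the bottom slot of the standard representation, multiplying out the matrices gives $q(X)v$ as a nonzero multiple of the second column. There $m_a,m_0,m_\pm,m_i$ are bases of the next slot.
\[
\begin{array}{ll|l|l}
\text{(a)}&x_{ab}\in\R^2\otimes\R^{\ell-1}&\sum\tau(\tau(x_{ab},x_{a'r}),X)^{a'b}\,m_a&\tau(x_{ab},x_{a'r})=\tau(x_{a'b},x_{ar})\\
\text{(b)}&x_b,\ z_{bc}=[x_b,x_c]&\sum\tau(\tau(x_b,z_{rc}),X)^{cb}\,m_0&\sum_{\rm cyc}\tau(x_b,z_{rc})=0\\
\text{(c)}&x^\pm_b,\ z_{bc}=[x_b^+,x_c^-]&\sum\tau(\tau(x^\pm_b,z_{rc}),X)^{cb}\,m_\pm&\tau(x_b^\pm,z_{rc})=\tau(x_r^\pm,z_{bc})\\
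\text{(d)}&x_{ai}\in\R^3\otimes\R^m&\sum\tau(\tau(x_{ai},x_{ri'}),X)^{ai'}\,m_i&\tau(x_{ai},x_{ri'})=\tau(x_{ai'},x_{ri})
\end{array}
\]
The symmetry of $\HH_w$ in the last column turns each sum into \eqref{qtrace}.

For spinors in case (d), write $\V^\flat$ inside $\bigwedge\R^3\otimes S$, with Clifford matrices $\gamma_i$ on $S$. Then $Z^{ai}$ and $x_{ai}$ act by $\gamma_i$ times exterior and interior multiplication by $e_a$. So $q(X)v$ is a nonzero multiple of $\sum\tau(\tau(x_{ai},x_{bi'}),X)^{bn}\,e_a\otimes\gamma_i\gamma_n\gamma_{i'}v$. The tensor $\tau$ is symmetric and trace-free in $i,i'$, so we may replace $\gamma_i\gamma_n\gamma_{i'}$ by $\pm2\delta_{ni'}\gamma_i$. This gives \eqref{qtrace} again.

\textit{Case (a).} Let $a\in\{1,2\}$ and $0\leq b\leq\ell-2$, and put $X=x_{10}$, $Y=x_{20}$. Put $t_1=\ell-3$ and $t_b=-1$ for $b\geq2$, so that $\sum t_b=0$. The nonzero brackets, for $b\geq1$, are
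\[
[X,Y]=2t_1Y,\quad[X,x_{1b}]=-t_bx_{1b},\quad[X,x_{2b}]=t_bx_{2b},\quad[Y,x_{11}]=(1+t_1)x_{21}.
\]
They satisfy the Jacobi identity, and the form dual to $X$ is closed. Let $\Gamma(X)$ act by $2t_1+1$ on $X,Y$ and by $0$ on the other basis vectors. Let $\Gamma(Y)\in\mfsl(2)$ send each $x_{1b}$ to $x_{2b}$, and let $\Gamma$ vanish otherwise. The nonzero components of $\tau$ are
\[
\tau(X,x_{1b})=t_bx_{1b},\qquad\tau(X,x_{2b})=\tau(Y,x_{1b})=-t_bx_{2b}.
\]
This tensor is totally trace-free, so $\partial^*\tau=0$. Property (i) holds because $\Lambda_1=0$, and $\tr\tau_X^2=2\sum t_b^2>0$.

\textit{Case (b).} Put $X=x_1$, and for $b\geq2$ put $z_b=z_{1b}$ and $W_b=\langle x_b,z_b\rangle$. Let $u_3=\ell-3$ and $u_b=-1$ for $b>3$. For distinct $b,c\geq2$ put $t_{b2}=u_b$, and $t_{bc}=u_c$ if $c\geq3$. Every row of $(t_{bc})$ sums to zero. Put $\eta=\ell-4$ and $m_b=\eta-\sum_ct_{cb}$.

For each $b$ there is a real polynomial $T^2-m_bT+n_b$ that vanishes at all the $t_{cb}$. Indeed, for $b\geq3$ these numbers coincide, and for $b=2$ they take two values with sum $m_2$. Let $f_{cb}\in W_b^*$ take the values $1,t_{cb}$ on $x_b,z_b$. Define the nonzero brackets by
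\begin{gather*}
[X,x_b]=z_b,\qquad[X,z_b]=m_bz_b-n_bx_b,\qquad[X,z_{bc}]=(t_{bc}+t_{cb})z_{bc},\\
[u,u']=f_{cb}(u)f_{bc}(u')\,z_{bc}\qquad(u\in W_b,\ u'\in W_c).
\end{gather*}
Since $f_{cb}\circ\ad X=t_{cb}f_{cb}$, the Jacobi identity holds. Take $\Gamma=dx\otimes h$, where $dx$ is dual to $X$, and $h$ acts by $\eta$ on $X$ and by $0$ on the $x_b$. Then
\[
\tau(X,z_b)=(\eta-m_b)z_b,\qquad\tau(X,z_{bc})=-(t_{bc}+t_{cb})z_{bc},\qquad\tau(x_b,z_c)=-t_{bc}z_{bc}.
\]
This tensor has vanishing cyclic sum. Its traces are $\sum_ct_{bc}$, $\eta-m_b-\sum_c(t_{bc}+t_{cb})$ and $\sum_b(\eta-m_b)$, all of which vanish. So $\partial^*\tau=0$. Finally $\tau_X$ is diagonal and nonzero.

\textit{Case (c).} Let $x_b^\pm$ have weight $-\eps_b\mp\eps_\ell$, and put $\alpha=\eps_1+\eps_\ell$ and $X=x_1^+$. Change the bracket of $\g_-$ only by setting $[X,z_{11}]=z_{11}$. The Jacobi identity holds, since $z_{11}$ is central in the ideal $\ker\theta^\alpha$ and is not a bracket in that ideal.

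Choose $\Gamma$ with $\partial^*(\partial\Gamma-c)=0$. We may take it of weight $\alpha$ and, like $c$, invariant under permutations of the indices $2,\dots,\ell-1$. Its $\g_0$-valued part is then a combination of terms $\theta^\alpha\otimes h$, $\theta^{\eps_1-\eps_\ell}\otimes e_{2\eps_\ell}$ and $\sum_b\theta^{\eps_b+\eps_\ell}\otimes e_{\eps_1-\eps_b}$. Adding a multiple of $\partial e_\alpha$ removes the last term, and (i) follows because $\Lambda_\ell=0$.

The module $\HH_w$ is the Cartan product of $\g_1$, $\g_2$ and $\g_{-2}$. Since $c$ is a product of three nonzero vectors, its harmonic part $-\tau$ is nonzero. As $\tau$ has weight $\alpha$ and $\tau(x_b^+,z_{cd})$ is symmetric in $b,c,d$, the map $\tau_X$ is diagonal and determines $\tau$. So $\tr\tau_X^2>0$.

\textit{Case (d).} Here $m\geq3$. Let $\mathcal A$ be a product of copies of $\R$ and $\mathbb C$ of dimension $m+1$, chosen so that the form $\langle x,y\rangle=\tr(xy)/(m+1)$ has split signature on $\mathcal A_0=1^\perp$. Identify $\g_-$ with the Lie algebra $\mfso(3)\otimes\mathcal A$, with $\g_{-1}=\mfso(3)\otimes\mathcal A_0$ and $\g_{-2}=\mfso(3)\otimes1$, and take $\Gamma=0$. Then
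\[
\tau(u\otimes x,u'\otimes x')=-[u,u']\otimes L_xx',
\]
where $L_x$ is multiplication by $x$ followed by projection to $\mathcal A_0$.

After complexification we may compute in $\mathcal A=\R^{m+1}$. There the $L_x$ are symmetric, trace-free and not all zero. So the cubic form $\langle L_xx',x''\rangle$ is symmetric and trace-free, and $\partial^*\tau=0$. The form in (ii) is the product of the Killing form of $\mfso(3)$ with $\tr(L_xL_{x'})$, and is nonzero.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[$(2,3,5)$ distributions]\label{ex:235}
We give one geometry that has a non-normal solution for every $\Lambda\neq0,\varpi_1$. Here $\beta=3\alpha_1+\alpha_2$ and $\gamma=\alpha_2$. The negative root spaces other than that of $-\alpha_1$ span a Heisenberg algebra $\mfu$. A map $S$ that sends $e_{-\beta}$ to a nonzero multiple of $e_{-\alpha_2}$ and kills the other root vectors is a derivation of $\mfu$.

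On $\mathcal S=\{x>0\}\times\exp\mfu$ consider the frame consisting of the left-invariant fields $Y\in\mfu$ and a field $X_1=\partial_x+\cdots$ with $[X_1,Y]=(\ad e_{-\alpha_1}+\epsilon(x)S)Y$. The dual $\n_-$-valued coframe has curvature a nonzero multiple of $\epsilon(x)\phi_w$. It therefore extends to a geometry of type $(G_2,1)$ on $\mathcal S/\exp(\R e_{-\alpha_2})$. After scaling $S$, there are linear coordinates on $\mfu/[\mfu,\mfu]$ in which
\[
X_1=\partial_x+y_1\partial_{y_0}+y_2\partial_{y_1}+y_3\partial_{y_2}+\epsilon(x)y_0\partial_{y_3},\qquad X_2=\partial_{y_3}.
\]
We take $\epsilon(x)=-\tfrac{15}{16}x^{-4}$.

Sections $\sigma$ correspond to functions $f$ on $\mathcal S$ with $X_2^{\Lambda_2+1}f=0$. The translates of a highest weight vector under $\exp(\R e_{-\alpha_2})$ span each irreducible $\g_0$-module. So, by Lemma \ref{scalar}, $\sigma$ is a solution iff $X_1^{\Lambda_1+1}f=0$ on $\mathcal S$. A parallel tractor is killed by the curvature, hence by $e_{-\alpha_2}$, and after differentiating along $X_1$ by all of $\mfu$. So for a normal solution $f$ depends on $x$ only.

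If $\Lambda_2\geq1$, any nonzero linear first integral of $y''''=\epsilon y$ is thus a non-normal solution. If $\Lambda_2=0$ and $\Lambda_1\geq2$, take
\[
f=x^{-1/2}\bigl(x^2y_2-2xy_1+\tfrac34y_0\bigr).
\]
The solutions of $y''''=\epsilon y$ are spanned by the powers $x^p$ with $(p-\frac32)^2\in\{1,\frac32\}$. Along $x^p$ we have $f=((p-\frac32)^2-\frac32)x^{p-1/2}$, which is $0$, a constant, or a multiple of $x^2$. So $X_1^3f=X_2f=0$, and $f$ is a non-normal solution.
\end{example}

In the next two examples $\sigma$ is an invariant section of a homogeneous geometry. It is a solution because the isotropy algebra fixes no nonzero element of $\g_1\otimes\V_0$, where $\Theta_0$ takes its values. If it were normal, the lowest component of the curvature would annihilate it. We also use that the symmetry algebra of a flat geometry embeds in $\g$, with the isotropy algebra in $\p$.

\begin{example}[$(3,6)$ distributions, $\Lambda=m\varpi_1$ with $m$ even]\label{ex:36}
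For $c\neq0,1$, the subspace $\{(u,cu)\}\subset\mfso(3)^2$ defines a left-invariant $(3,6)$ distribution. Including the diagonal right action gives a symmetry algebra $\mfso(3)^3$ with diagonal isotropy. A faithful orthogonal representation of $\mfso(3)^3$ on $\mathbb C^7$ is $(\mathbb C^2\otimes\mathbb C^2)\oplus\mathbb C^3$, up to the order of the factors, and the diagonal then preserves just two isotropic $3$-planes. These data determine $c$. So the distribution is curved for all but finitely many $c$.

The module $\V_0$ is an $m$th symmetric power of $\R^3$. Let $\sigma$ be the $(m/2)$th power of the invariant metric. As $m$ is even, $\R^3\otimes S^m\R^3$ has no invariants, so $\sigma$ is a solution. The harmonic curvature is a tensor $W^{ab}_{cd}$ that is symmetric in $a,b$, and acts on $\V_0$ through the indices $b,d$. If $\sigma$ were normal, $W$ would be skew in $b,d$, and hence zero.
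\end{example}

\begin{example}[The type $(C_\ell,2)$, $\Lambda=m\varpi_\ell$ with $m$ even]\label{ex:qc}
With $n=\ell-2\geq2$ we have $\mfsl(\ell)=\mfgl(n)\oplus\mfsl(2)\oplus(\R^2\otimes F)$, where $F=\R^n\oplus\R^{n*}$. The last summand defines a split quaternionic contact distribution on $\mathrm{SL}(\ell)/\mathrm{GL}(n)$. It has symmetry algebra containing $\mfsl(\ell)\oplus\mfsl(2)$, with isotropy $\mfgl(n)\oplus\mfsl(2)$. It is curved, since a copy of $\mfsl(\ell)$ in $\mfsp(2\ell)$ has a one-dimensional centraliser.

Let $\sigma$ be the $(m/2)$th power of the Cartan product of the volume elements of $\R^n$ and $\R^{n*}$. The factor $\mfsl(2)$ has no invariants in $\g_1\otimes\V_0$, so $\sigma$ is a solution. If it were normal, every $\Psi(y,y')$ would lie in its stabiliser $\mfgl(n)$. Then the symmetric $4$-linear form of $\Psi$ would vanish whenever two arguments lie in the same summand of $F$, and so $\Psi=0$.
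\end{example}

\subsection{Application: The classification}
We need one more observation. Suppose that $\V^\flat$ is nontrivial and satisfies \eqref{test}, and that $\V$ is its $m$th Cartan power with $m\geq2$. For $a=\alpha_k$ and generic $v\in\V^\flat$,
\begin{equation}\label{power}
e_\lambda e_a(v^m)=m(m-1)\,v^{m-2}(e_\lambda v)(e_av)\neq0 .
\end{equation}
So $Q(\phi_w)\neq0$ for $\V$, and $\nabla$ is not the prolongation connection on the geometry with curvature $\phi_w$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
The type $(G_2,1)$ is covered by Example \ref{ex:235}. For the other types let $\Lambda$ be outside the table. By the lists in the appendix, Proposition \ref{KT} gives a non-normal solution unless, up to diagram automorphisms, one of the following holds:
\begin{itemize}
\item $\Lambda_j=\Lambda_k=0$ for all regular $w=s_js_k$;
\item $\Lambda=\varpi_1$, and the type is $(A_\ell,2)$ with $\ell\geq4$, or $(C_3,2)$.
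\end{itemize}
No such weight exists for $(A_3,2)$, $(B_3,2)$ or $(G_2,2)$.

For $(A_\ell,j)$ with $1<j<\ell$ and $\ell\geq4$, we may assume by symmetry that $\Lambda_r>0$ for some $r>j$. If $j\geq3$, apply Proposition \ref{irreducible}. If $j=2$ and $\Lambda_1>0$, apply its mirror image. If $j=2$ and $\Lambda_1=0$, apply Proposition \ref{frames}(a).

For the other types, the results named in the last column of the appendix cover all these weights, except for the two sequences with $m$ odd. A non-normal solution shows that $\nabla$ is not the prolongation connection. For the two sequences, this follows from \eqref{power}.
\end{proof}

\subsection{Application: A Borel geometry}

\begin{proof}[Proof of Theorem \ref{borel}]
For the Borel subgroup of $C_3$ the only regular element is $w=s_2s_1$. By \cite[\S2.7 and Corollary 3.2]{Cap}, every geometry is then locally the correspondence space of a torsion-free geometry of type $(C_3,2)$, with the same Cartan connection. By Lemma \ref{scalar}, solutions upstairs are locally pulled back from solutions downstairs, so we work there. Now $F=\R^2$, the harmonic curvature is a binary quartic $\Psi$, and a solution $\sigma$ is a binary form of degree $m$.

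Put $s=L_0\sigma$ and $\psi=\nabla s\in\im\partial^*$. The equation $d^\nabla\psi=\kappa\cdot s$ gives first $\psi_1=0$ and then $\kappa_2\sigma=\partial\psi_2$. So the expression \eqref{cartan} vanishes, that is, the Jacobian of $\Psi$ and $\sigma$ is zero.

Where $\Psi$ and $\sigma$ are both nonzero, $\Psi^m$ is therefore proportional to $\sigma^4$. As $m$ is odd, it divides the multiplicity of each root of $\sigma$. Hence $\sigma=o^m$ for a smooth section $o$ of the bundle for $\varpi_3$. By Lemma \ref{scalar}, $o$ is a solution, and by Theorem \ref{criterion} it is normal. So $\sigma$ is the projection of the parallel tractor $(L_0o)^m$, and $\psi=0$ on this set.

We also have $\psi=0$ in the interior of $\{\sigma=0\}$, and in the interior of $\{\Psi=0\}$, where the geometry is flat. These three sets have dense union, so $\psi=0$ everywhere. The last assertion of the theorem follows from \eqref{power}, applied to the correspondence space of the geometry with curvature $\phi_w$.
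\end{proof}

\appendix
\section{}

Write $\lambda=\sum\lambda_i\varpi_i$. For $w=s_js_k$ we have $\gamma=\lambda-\lambda_j\alpha_j-\lambda_k\beta$, and for the type $(\g,j)$ the homogeneity of $\phi_w$ is the $\alpha_j$-coefficient of $\alpha_j+\beta-\gamma$. If no $w$ is regular, all geometries are flat. The other types are the following, up to diagram automorphisms \cite{Yamaguchi,KT}. We regard $(D_3,1)$ as $(A_3,2)$.
\[
\begin{array}{l|l|l}
(\g,j)&k\text{ with }s_js_k\text{ regular}&\text{weights left by Proposition \ref{KT}}\\ \hline
(A_\ell,1),\ (B_\ell,1),\ (D_\ell,1)&2&\text{Proposition \ref{projconf}}\\
(A_\ell,j),\ 1<j<\ell&j\pm1&\text{Propositions \ref{irreducible}, \ref{frames}(a)}\\
(B_\ell,2),\ (D_\ell,2)&\text{all neighbours}&\text{Proposition \ref{contact} with }k=1\\
(B_3,3)&2&\text{Example \ref{ex:36}}\\
(B_\ell,3),\ \ell\geq4;\ (D_\ell,3),\ \ell\geq5&2&\text{Proposition \ref{frames}(d)}\\
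(B_\ell,\ell),\ \ell\geq4&\ell-1&\text{Proposition \ref{frames}(b)}\\
(C_\ell,1)&2&\text{Proposition \ref{contact}}\\
(C_\ell,2),\ \ell\geq4&1&\text{Proposition \ref{qc}, Example \ref{ex:qc}}\\
(C_\ell,\ell-1)&\ell,\text{ and }1\text{ if }\ell=3&\text{Proposition \ref{frames}(c)}\\
(C_\ell,\ell);\ (D_\ell,\ell),\ \ell\geq5;\ (E_6,1),\ (E_7,7)&\text{the neighbour}&\text{Proposition \ref{irreducible}}\\
(E_6,2),\ (E_7,1),\ (E_8,8),\ (F_4,1)&\text{the neighbour}&\text{Proposition \ref{contact}}\\
(G_2,2)&1&\text{none}\\
(G_2,1)&2&\text{Example \ref{ex:235}}
\end{array}
\]
For these $w$ the root $\gamma$ has full support, with the following exceptions, again up to diagram automorphisms. It omits exactly the node $j$ for $(A_\ell,1)$, $(B_\ell,1)$, $(C_\ell,1)$, $(D_\ell,1)$, $(G_2,1)$ and $(B_3,3)$. It omits exactly the nodes $1$ and $2$ for $w=s_2s_1$ in types $A$ and $C$.

\end{document}
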